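\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{expl}{Example}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Dissections of the $n$-cube into polytopes with few facets]{Lower bounds for dissections of the $n$-cube into polytopes with few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glazyrin proved that a dissection of the $n$-cube into simplices without additional vertices has at least $(n+1)^{\frac{n-1}2}$ pieces. We extend this theorem to arbitrary convex polytopes with at most $n+k$ facets, simplices being the case $k=1$. For $k=o(n)$ at least $(\pi/e-o(1))^n(n/k)^{n/2}$ such pieces are needed, even if they may overlap. For $n/2\le k\le n$ the minimum is exactly $2^{n-k}$, and this formula fails for every smaller $k$. For all $1\le k\le n$ we find the logarithm of the minimum within a factor of $4$.
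\end{abstract}

\maketitle

\section{Introduction}

This paper is about cutting the cube $I^n=[0,1]^n$ into convex polytopes that have fewer facets than the cube itself. A \emph{piece} is an $n$-dimensional convex polytope contained in $I^n$. Its vertices may lie anywhere in the cube. A \emph{cover} is a finite family of pieces whose union is $I^n$, and a \emph{dissection} is a cover by pieces with disjoint interiors.

A piece has at least $n+1$ facets, and those with exactly $n+1$ are the simplices. Finding the smallest dissection into simplices is a classical problem. At the other end, if $2n$ facets are allowed, one piece is enough. We study the whole range between these two cases. For instance, the three-dimensional cube requires five pieces with four facets, but only two with five facets.

In the second section we extend Hadamard's bound for the volume of a simplex in the cube to polytopes with few facets. In the third section we prove the lower bounds for the number of pieces, ending with the main asymptotic bound.

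Our notation is as follows. For $1\le k\le n$, let $\dis(n,k)$ and $\cov(n,k)$ be the least sizes of a dissection and of a cover by pieces with at most $n+k$ facets. Let $\dis(n)$ be the least size of a dissection into simplices whose vertices are vertices of the cube. Then
$$\dis(n)\ge\dis(n,1),\qquad \dis(n,k)\ge\cov(n,k).$$
In particular, lower bounds for $k=1$ apply to the simplexity of the cube, the size of its smallest triangulation. Euclidean volume is denoted by $V$.

The earlier results concern simplices. Hadamard's inequality gives
$$\cov(n,1)\ge E(n):=\frac{2^n\,n!}{(n+1)^{\frac{n+1}2}}.$$
Smith \cite{Smith} gained an exponential factor by using hyperbolic volume. The best asymptotic lower bound that we know in the literature is the theorem of Glazyrin \cite{Glaz}:
$$\dis(n)\ge F(n):=(n+1)^{\frac{n-1}2},\qquad \lim_{n\to\infty}\left(\frac{F(n)}{E(n)}\right)^{\frac1n}=\frac e2 .$$
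Its proof uses three hypotheses: the pieces are simplices, their vertices are vertices of the cube, and they do not overlap. Our main result, Theorem~\ref{thm:main}, needs none of them, and for $k=1$ it exceeds $F(n)$ by the factor $(\pi/e-o(1))^n$. Table~\ref{tab} lists the bounds proved here.

\begin{table}[h]
\caption{Bounds for pieces with at most $n+k$ facets}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
range & $\dis(n,k)$ & proved in\\
\hline
$k=1$, every $n$ & $\ge (n+1)^{(n-1)/2}$ & Proposition \ref{prop:steiner}\\
$k=o(n)$ & $\ge(\pi/e-o(1))^n(n/k)^{n/2}$ & Theorem \ref{thm:main}\\
$1\le k\le n$ & between $\lceil n/k\rceil^{(n-k)/4}$ and $\lceil n/k\rceil^{n-k}$ & Corollary \ref{cor:range}\\
$1\le k<n/2$ & $>2^{n-k}$ & Theorem \ref{thm:exact}\\
$n/2\le k\le n$ & $=2^{n-k}$ & Theorem \ref{thm:exact}\\
\hline
\end{tabular}
\end{table}

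All rows but the first hold for $\cov(n,k)$ as well. Covers by simplices in small dimensions were studied by Bliss and Su \cite{BS}. For upper bounds on the simplexity see Haiman \cite{Haiman} and Orden and Santos \cite{OS}, who construct triangulations with $O(0.816^n\,n!)$ simplices.

A product of $k$ simplices of total dimension $n$ has $n+k$ facets. Hence
\begin{equation}\label{eq:product}
\dis(d_1+\dots+d_k,\,k)\le\dis(d_1)\cdots\dis(d_k).
\end{equation}
This explains the form of the main bound: it is the $k$-th power of the bound for simplices in dimension $n/k$, although the pieces need not be products. We do not prove a matching upper bound for $k<n/2$. In particular, we do not claim that $\pi/e$ is the best constant for dissections.

\section{Polytopes with few facets}

Fix $1\le k\le n$ and put
$$m=n+k,\qquad M=\binom mk,\qquad A=M^{\frac12}\left(\frac km\right)^{\frac n2}.$$
For a random point $X$ of the cube with a bounded density $\varphi$, let $h(X)=-\Ex\ln\varphi(X)$ be its entropy. We use Gibbs' inequality: $h(X)\le-\Ex\ln\chi(X)$ for every probability density $\chi$ on $\mathbb R^n$.

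\begin{thm}\label{thm:entropy}
Let $Q$ be a piece with at most $n+k$ facets, and let $X$ be a random point of $Q$ with a bounded density and with mean $p=(p_1,\dots,p_n)$. Then
$$h(X)\le n+\ln A+\frac12\sum_{i=1}^n\ln\bigl(p_i(1-p_i)\bigr).$$
\end{thm}

The proof takes two lemmas. Write $Q=\{x: g_1(x)\ge0,\dots,g_m(x)\ge0\}$ with non-constant affine functions $g_j$, repeating one of them if $Q$ has fewer than $m$ facets. Since $X$ has a density, $p$ is an interior point of $Q$, so we may assume that $g_j(p)=1$ for all $j$. Let $B$ be the $m\times n$ matrix whose rows are the gradients of the $g_j$. It has rank $n$ because $Q$ is bounded.

\begin{lem}\label{lem:weights}
There are numbers $w_1,\dots,w_m\ge0$ with $\sum_j w_j\le k$ and an $n\times m$ matrix $U=(u_{ij})$ such that $U\diag(\sqrt{w_1},\dots,\sqrt{w_m})\,B$ is the identity matrix and
$$\sum_{j=1}^m u_{ij}^2\le p_i(1-p_i)\qquad(1\le i\le n).$$
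\end{lem}

\begin{proof}
By Farkas' lemma, an affine function whose minimum on $Q$ is zero is a non-negative combination of the $g_j$. Adding such representations of $x_1-\min_Qx_1$ and $\max_Qx_1-x_1$, we see that positive constants are non-negative combinations too. Hence so is every affine function that is non-negative on $Q$. As $Q\subset I^n$, there are non-negative row vectors $a_i,b_i\in\mathbb R^m$ such that, identically in $x$,
$$x_i=\sum_j a_{ij}g_j(x),\qquad 1-x_i=\sum_j b_{ij}g_j(x).$$
Comparing the values at $p$ and the gradients, we get
$$\sum_j a_{ij}=p_i,\qquad\sum_j b_{ij}=1-p_i,\qquad a_iB=e_i,\qquad b_iB=-e_i,$$
where $e_i$ is the $i$-th coordinate vector.

Each $\ell_i=a_i+b_i$ is therefore a probability vector with $\ell_iB=0$. So $\ell_1,\dots,\ell_n$ span a space of some dimension $t\le m-n=k$. As in Auerbach's lemma, choose $t$ of them that span a parallelepiped of the largest $t$-dimensional volume, and let $w$ be their sum. Then $\sum_jw_j=t\le k$. By Cramer's rule every $\ell_i$ is a combination of the chosen vectors with coefficients in $[-1,1]$. These vectors are non-negative, so
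$$a_{ij}+b_{ij}\le w_j\qquad\text{for all } i,j.$$

Put $r_i=(1-p_i)a_i-p_ib_i$. Then $r_iB=e_i$, and by the Cauchy--Schwarz inequality
$$r_{ij}^2\le(a_{ij}+b_{ij})\bigl((1-p_i)^2a_{ij}+p_i^2b_{ij}\bigr)\le w_j\bigl((1-p_i)^2a_{ij}+p_i^2b_{ij}\bigr).$$
Set $u_{ij}=r_{ij}/\sqrt{w_j}$ if $w_j>0$, and $u_{ij}=0$ otherwise. In both cases $r_{ij}=u_{ij}\sqrt{w_j}$, which gives the matrix identity. Finally,
$$\sum_ju_{ij}^2\le(1-p_i)^2p_i+p_i^2(1-p_i)=p_i(1-p_i).$$
\end{proof}

For an $n$-element set $J\subset\{1,\dots,m\}$, let $B_J$ be the square matrix formed by the rows of $B$ with indices in $J$, and let $U_J$ be formed by the corresponding columns of $U$. The next lemma plays the role of the determinant inequality in \cite[Lemma 5]{Glaz}.

\begin{lem}\label{lem:minor}
For some $J$ the matrix $B_J$ is invertible and
$$\frac1{|\det B_J|}\le A\prod_{i=1}^n\sqrt{p_i(1-p_i)}.$$
\end{lem}

\begin{proof}
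Write $w^J=\prod_{j\in J}w_j$. By Lemma~\ref{lem:weights}, the Cauchy--Binet formula and the Cauchy--Schwarz inequality,
$$1=\sum_J\det U_J\,\sqrt{w^J}\,\det B_J\le\max_J|\det B_J|\Bigl(\sum_J(\det U_J)^2\Bigr)^{\frac12}\Bigl(\sum_Jw^J\Bigr)^{\frac12}.$$
The first sum on the right equals $\det(UU^T)$, which is at most $\prod_ip_i(1-p_i)$ by Hadamard's inequality. The second is the $n$-th elementary symmetric function of $w_1,\dots,w_m$. By Maclaurin's inequality it is at most $\binom mn(k/m)^n=A^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
We compare the values $g_j(X)$ with independent exponential variables, as is done in volume estimates such as \cite{BR}. Take $J$ from Lemma~\ref{lem:minor}. The function
$$\chi(x)=|\det B_J|\exp\Bigl(-\sum_{j\in J}g_j(x)\Bigr)$$
is a probability density on the cone $\{x:g_j(x)\ge0\text{ for }j\in J\}$, which contains $Q$. Since $\Ex g_j(X)=g_j(p)=1$, Gibbs' inequality gives $h(X)\le n-\ln|\det B_J|$. It remains to apply Lemma~\ref{lem:minor}.
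\end{proof}

\begin{cor}\label{cor:volume}
A piece with at most $n+k$ facets has volume at most $(e/2)^nA$.
\end{cor}

\begin{proof}
Take $X$ uniform in $Q$, so that $h(X)=\ln V(Q)$, and use $p_i(1-p_i)\le\frac14$.
\end{proof}

\begin{rem}
Let $n=kd$, where $d+1$ is the order of a Hadamard matrix. Then $I^d$ contains a simplex of volume $1/E(d)$. The product of $k$ copies of it has volume $(e/2+o(1))^n(k/n)^{n/2}$ as $d\to\infty$. So in these dimensions the corollary is sharp up to a factor $e^{o(n)}$.
\end{rem}

\section{Lower bounds for dissections of cubes}

\subsection{Counting flags}

To bound the size of a cover, one distributes a weight over the cube and shows that each piece carries little of it. For small $k$ we will use a weighted volume, following the idea of \cite{Smith,Glaz}. For large $k$ it is better to put all the weight on the boundary. Faces lying in the boundary were also used, for simplices, in \cite{BS}.

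A \emph{flag} of $I^d$ is a chain of its faces $G_0\subset G_1\subset\dots\subset G_d=I^d$ with $\dim G_t=t$. There are $2^dd!$ flags. We say that a polytope $Q\subset I^d$ \emph{holds} this flag if $\dim(Q\cap G_t)=t$ for all $t$.

\begin{lem}\label{lem:held}
In a cover of $I^n$, every flag is held by some piece.
\end{lem}

\begin{proof}
By symmetry let $G_t=\{x\in I^n:x_{t+1}=\dots=x_n=0\}$. For $0<\varepsilon<1$ put $\gamma_t(\varepsilon)=(\varepsilon,\varepsilon^2,\dots,\varepsilon^t,0,\dots,0)\in G_t$. Some piece $Q$ contains $\gamma_n(\varepsilon)$ for arbitrarily small $\varepsilon$. If $c_0+c_1x_1+\dots+c_nx_n\ge0$ is a facet inequality of $Q$, then the first non-zero number among $c_0,\dots,c_n$ must be positive. So for all small $\varepsilon$ this inequality holds at each of the points $\gamma_0(\varepsilon),\dots,\gamma_n(\varepsilon)$. Thus $Q$ contains these points. They are affinely independent, so $Q$ holds the flag.
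\end{proof}

\begin{lem}\label{lem:flags}
A $d$-dimensional convex polytope $Q\subset I^d$ with $f$ facets holds at most $2^{f-d}d!$ flags, where $f=0$ for a point. If equality holds and $d\ge1$, then after some reflections $x_i\mapsto1-x_i$,
\begin{equation}\label{eq:corner}
Q=\Bigl\{x\ge0:\ \sum_{i\in C}x_i\le1\text{ for all }C\in\mathcal C\Bigr\},
\end{equation}
where $\mathcal C$ is a partition of $\{1,\dots,d\}$ into $f-d$ blocks.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Call a facet $G$ of the cube \emph{active} if $Q\cap G$ is a facet of $Q$. The flags held by $Q$ correspond to the flags of the active facets $G$ held by $Q\cap G$.

Every facet of $Q\cap G$ is its intersection with exactly one other facet of $Q$. So $Q\cap G$ has at most $f-1$ facets, and at most $f-2$ if the facet opposite to $G$ is active too. A pair of opposite facets of the cube therefore contributes at most
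$$0,\qquad 2^{(f-1)-(d-1)}(d-1)!,\qquad\text{or}\qquad 2\cdot2^{(f-2)-(d-1)}(d-1)!$$
flags, according as it has no, one or two active members. Each of these numbers is at most $2^{f-d}(d-1)!$, and there are $d$ pairs. This proves the inequality.

Suppose that equality holds. Then every pair has an active member, and after reflections all the facets $x_i=0$ are active. If $d=1$, then $Q=[0,1]$. If $d\ge2$, then for each $i$ the polytope $Q'=Q\cap\{x_i=0\}$ also attains equality. Moreover, the facets of $Q$ that lie neither in $x_i=0$ nor in $x_i=1$ cut out pairwise distinct facets of $Q'$. In particular the facets $x_l=0$, $l\ne i$, are active for $Q'$, and the argument can be repeated with $Q'$.

Fix $l$ and set all the other coordinates to zero one at a time. We end with the segment $0\le x_l\le1$. A facet whose equation involves $x_l$ never lies in $x_i=0$ or $x_i=1$ with $i\ne l$. So all facets of $Q$ whose equations involve $x_l$ survive every step and give distinct endpoints of the segment. One of them is $x_l=0$. Hence there is at most one other, and if its inequality is $\sum_ic_ix_i\le b$, then $c_l=b>0$.

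This holds for every $l$. So the facet inequalities other than $x_l\ge0$ have the form $\sum_{i\in C}x_i\le1$ with pairwise disjoint sets $C$. There are $f-d$ of these sets, and they cover $\{1,\dots,d\}$ because $Q$ is bounded.
\end{proof}

\begin{thm}\label{thm:exact}
If pieces with $f_1,\dots,f_N$ facets cover $I^n$, then
$$2^{f_1}+\dots+2^{f_N}\ge4^n.$$
For $n/2\le k\le n$ we have $\dis(n,k)=\cov(n,k)=2^{n-k}$. For $1\le k<n/2$ we have $\cov(n,k)>2^{n-k}$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:held} and~\ref{lem:flags}, $2^nn!\le\sum_t2^{f_t-n}n!$. This is the first claim, and it gives $\cov(n,k)\ge2^{n-k}$.

For $k\ge n/2$, write $I^n$ as a product of $n-k$ squares and $2k-n$ segments, and cut each square along a diagonal. This gives $2^{n-k}$ pieces, each with $3(n-k)+2(2k-n)=n+k$ facets.

Conversely, suppose that $2^{n-k}$ pieces with at most $n+k$ facets cover the cube. Then each has exactly $n+k$ facets and attains equality in Lemma~\ref{lem:flags}. Up to reflections it has the form \eqref{eq:corner} with $k$ blocks. One of the pieces contains the center $(\frac12,\dots,\frac12)$, so its blocks have at most two elements each. Hence $n\le2k$.
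\end{proof}

\begin{expl}[The $3$-cube]
The theorem gives $\dis(3,2)=2$ and $\dis(3,1)>4$. In the usual dissection into five tetrahedra, each of the four corner tetrahedra holds $12$ of the $48$ flags. The middle tetrahedron holds none, but it is needed to cover the center.
\end{expl}

Together with Corollary~\ref{cor:volume}, this determines $\ln\dis(n,k)$ up to a constant factor for every $k$.

\begin{cor}\label{cor:range}
Let $1\le k\le n$ and $D=\lceil n/k\rceil$. Then
$$D^{\frac{n-k}4}\le\cov(n,k)\le\dis(n,k)\le D^{n-k}.$$
\end{cor}

\begin{proof}
For the upper bound use \eqref{eq:product} with $1\le d_t\le D$ and $\dis(d_t)\le d_t!\le D^{d_t-1}$.

If $D\le16$, the lower bound follows from Theorem~\ref{thm:exact}. Otherwise $d=n/k>16$. Since $M\le m^m/(n^nk^k)$, we have $A^2\le d^{-n}(d+1)^k$. By Corollary~\ref{cor:volume},
$$\cov(n,k)^{\frac1n}\ge\frac2e\sqrt d\,(d+1)^{-\frac1{2d}}\ge\frac2e\,17^{-\frac1{32}}\sqrt d\ge\frac23\sqrt d\ge(d+1)^{\frac14}\ge D^{\frac14}.$$
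\end{proof}

\subsection{Simplices with additional vertices}

The bound of the next subsection overtakes $F(n)$ only for large $n$. We first show that $F(n)$ itself remains valid in every dimension when additional vertices are allowed. The proof follows the scheme of \cite{Glaz}. The identities for prismoids used there require all vertices to lie in two parallel facets, and we replace them by an inequality for Laplace transforms.

\begin{prop}\label{prop:steiner}
For every $n\ge1$, $\dis(n,1)\ge(n+1)^{\frac{n-1}2}$.
\end{prop}

\begin{proof}
Let $T\subset I^n$ be a simplex with vertices $v_0,\dots,v_n$, and let $\sigma_i(T)=\sum_jv_{ji}$ be the sum of their $i$-th coordinates. The matrix with rows $(1,v_j)$ has determinant $\pm n!\,V(T)$. Subtract its mean from each coordinate column. Since $v_{ji}^2\le v_{ji}$, the $i$-th of these columns then has squared length at most $\sigma_i-\sigma_i^2/(n+1)$. Hadamard's inequality gives
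\begin{equation}\label{eq:had}
(n!\,V(T))^2\le(n+1)^{1-n}\prod_{i=1}^n\sigma_i(T)\bigl(n+1-\sigma_i(T)\bigr).
\end{equation}

We use the classical formula of Dirichlet and Feynman: for an affine function $g$ that is positive on $T$, the mean value of $g^{-n-1}$ over $T$ equals $\prod_jg(v_j)^{-1}$. Take $t>0$ and $g(x)=1+(e^t-1)x_i$. By convexity $g(v_j)\ge e^{tv_{ji}}$. Summing over the simplices of a dissection, we get
$$\sum_TV(T)\,e^{-t\sigma_i(T)}\ge\int_0^1\frac{dx}{(1+(e^t-1)x)^{n+1}}=\frac1n\sum_{l=1}^ne^{-tl}.$$
Now $\ln\sigma=\int_0^\infty(e^{-t}-e^{-t\sigma})\frac{dt}t$ for $\sigma>0$, and $\sum_TV(T)=1$. Therefore
$$\sum_TV(T)\ln\sigma_i(T)\le\frac1n\ln n!.$$
By reflection the same holds with $n+1-\sigma_i(T)$ in place of $\sigma_i(T)$. Averaging the logarithm of \eqref{eq:had} with the weights $V(T)$ gives
$$-\sum_TV(T)\ln V(T)\ge\frac{n-1}2\ln(n+1).$$
The left side is at most the logarithm of the number of simplices.
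\end{proof}

\subsection{The asymptotic lower bound}

Theorem~\ref{thm:entropy} suggests weighting the cube by $\prod_i(x_i(1-x_i))^{-1/2}$, whose integral is $\pi^n$. We use a bounded version of this weight. For an integer $s\ge1$ put
$$\psi_s(x)=\frac{s+1}{\sqrt{(sx+1)(s(1-x)+1)}},\qquad W_s(Q)=\int_Q\prod_{i=1}^n\psi_s(x_i)\,dx.$$
Then $W_s(I^n)=Z_s^n$, where
\begin{equation}\label{eq:Z}
Z_s=\int_0^1\psi_s(x)\,dx=\frac{s+1}s\Bigl(\pi-4\arctan\frac1{\sqrt{s+1}}\Bigr)\ge\pi-\frac4{\sqrt{s+1}}>0.
\end{equation}

Theorem~\ref{thm:entropy} sees the weight only at the mean of $X$, while the weight may vary greatly over a piece. To pass from one to the other we condition on a few random vertices of the piece. Approximating a point by an average of random vertices is Maurey's empirical method \cite{Pisier}.

\begin{lem}\label{lem:weighted}
If a piece $Q$ has at most $n+k$ facets, then $W_s(Q)\le e^nAM^s$.
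\end{lem}

\begin{proof}
Let $X$ be the random point of $Q$ with density $\varphi(x)=\prod_i\psi_s(x_i)/W_s(Q)$. Then
\begin{equation}\label{eq:W}
\ln W_s(Q)=h(X)+\sum_{i=1}^n\Ex\ln\psi_s(X_i).
\end{equation}
A vertex of $Q$ is determined by $n$ of its facets, so $Q$ has at most $M$ vertices. Triangulate $Q$ without new vertices. Barycentric coordinates then assign to each $x\in Q$ a probability distribution on the vertices of $Q$ with mean $x$. Given $X$, draw $s$ vertices independently from its distribution, and let $Y$ be the resulting sequence. It takes at most $M^s$ values.

For a value $y$ of probability $P(y)>0$, let $\varphi_y$ be the conditional density of $X$ and let $p(y)$ be its mean. We have $\varphi_y\le\varphi/P(y)$. So $\varphi_y$ is bounded, and
$$h(X)\le-\Ex\ln\varphi_Y(X)-\Ex\ln P(Y)\le-\Ex\ln\varphi_Y(X)+s\ln M.$$
Applying Theorem~\ref{thm:entropy} to each $\varphi_y$, we obtain
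\begin{equation}\label{eq:cond}
h(X)\le n+\ln A+s\ln M+\frac12\sum_{i=1}^n\Ex\ln\bigl(p_i(Y)(1-p_i(Y))\bigr).
\end{equation}

Fix $i$. Let $K$ be the sum of the $i$-th coordinates of the drawn vertices, and put $q=(K+1)/(s+1)$. Given $X$, the variable $K$ is a sum of $s$ independent variables with values in $[0,1]$ and mean $X_i$. For $0<u\le1$ and $0\le z\le1$ convexity gives $u^z\le1-z+zu$. Hence, almost surely,
$$\Ex\Bigl(\frac1{K+1}\Bigm|X\Bigr)=\int_0^1\Ex(u^K\mid X)\,du\le\int_0^1(1-X_i+X_iu)^s\,du\le\frac1{(s+1)X_i}.$$
Since $q$ is a function of $Y$, it follows that $\Ex(p_i(Y)/q)=\Ex(X_i/q)\le1$. Two applications of Jensen's inequality, the second one conditional on $X$, give
$$\Ex\ln p_i(Y)\le\Ex\ln q\le\Ex\ln\frac{sX_i+1}{s+1}.$$
By reflection the same holds for $1-p_i(Y)$ and $1-X_i$. Adding the two inequalities, we get
$$\frac12\,\Ex\ln\bigl(p_i(Y)(1-p_i(Y))\bigr)\le-\Ex\ln\psi_s(X_i).$$
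With \eqref{eq:W} and \eqref{eq:cond} this gives $\ln W_s(Q)\le n+\ln A+s\ln M$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
For all $1\le k\le n$ and every integer $s\ge1$,
$$\dis(n,k)\ge\cov(n,k)\ge\Bigl(\frac{Z_s}e\Bigr)^n\Bigl(1+\frac nk\Bigr)^{\frac n2}\binom{n+k}k^{-s-\frac12}.$$
Consequently there is an absolute constant $C$ such that, with $\delta=\frac kn\ln\frac{e(n+k)}k$,
$$\cov(n,k)\ge\Bigl(\frac\pi e\Bigr)^n\Bigl(\frac nk\Bigr)^{\frac n2}e^{-Cn\delta^{1/3}}.$$
In particular, $\dis(n,k)\ge(\pi/e-o(1))^n(n/k)^{n/2}$ whenever $k=o(n)$.
\end{thm}

\begin{proof}
If $N$ pieces with at most $n+k$ facets cover the cube, then $Z_s^n\le Ne^nAM^s$ by Lemma~\ref{lem:weighted}. This is the first bound.

We have $\ln M\le k\ln(em/k)=n\delta$, and $\delta\le\ln(2e)$. Take $s=\lceil\delta^{-2/3}\rceil$. Then $(s+\frac12)\ln M=O(n\delta^{1/3})$, and $\ln(\pi/Z_s)\le O(\delta^{1/3})$ by \eqref{eq:Z}. This gives the second bound. Finally, $\delta\to0$ as $k/n\to0$.
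\end{proof}

For simplices the theorem gives
$$\liminf_{n\to\infty}\left(\frac{\dis(n,1)}{F(n)}\right)^{\frac1n}\ge\frac\pi e\approx1.1557,\qquad\liminf_{n\to\infty}\left(\frac{\dis(n,1)}{E(n)}\right)^{\frac1n}\ge\frac\pi2\approx1.5708.$$
The same factor $\pi/2$ per dimension is gained over the Euclidean bound from Corollary~\ref{cor:volume} for every $k=o(n)$.

\end{document}
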